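\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\hull}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof that graphs of bounded twin-width\\ are polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a graph of twin-width at most $t$ and clique number $\omega$ can be properly colored with at most $\omega^{4(t+2)\ln(t+2)}$ colors. This implies the quasi-polynomial bound of Pilipczuk and Soko\l{}owski, as well as its polynomial strengthening due to Bourneuf and Thomass\'e. The proof consists of two greedy colorings, both read directly from a contraction sequence.
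\end{abstract}

\section{Introduction}\label{sec:introduction}

Twin-width, defined by Bonnet et al.~\cite{tww1}, measures how cleanly a graph can be collapsed to a single vertex. One starts with the partition of the vertex set into singletons and merges two parts at a time. The twin-width is at most $t$ if this can be done so that each part is always fully adjacent or fully non-adjacent to each of the other parts, with at most $t$ exceptions. The parameter is bounded, for instance, on classes of bounded cliquewidth and on proper minor-closed classes~\cite{tww1}.

This work is about bounding the chromatic number $\chi$ of such graphs in terms of their clique number $\omega$. Bonnet et al.~\cite{tww3} gave a bound exponential in $\omega$ and asked for a polynomial one, which Bonamy and Pilipczuk~\cite{BonamyP20} had obtained for bounded cliquewidth. Pilipczuk and Soko\l{}owski came close to an answer with the following result.

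\begin{theorem}[\cite{PS}]\label{thm:quasi}
For each $t\in\N$ there is $\gamma_t\in\N$ such that $\chi(G)\leq 2^{\gamma_t\cdot\log^{4t+3}\omega}$ whenever $G$ has twin-width at most $t$ and clique number $\omega$.
\end{theorem}

Their proof passes to adjacency matrices. It uses the Marcus--Tardos Theorem~\cite{MarcusTardos} and an induction on the size of an excluded \emph{almost mixed minor}, which requires control over the clique numbers and the minors of certain quotient graphs. Bourneuf and Thomass\'e~\cite{BT} then settled the question by proving a polynomial bound, and theirs is the simplest earlier proof of Theorem~\ref{thm:quasi} that we know of. It keeps the ingredients just listed, and combines them with \emph{delayed decompositions} and with the theorem of Chudnovsky et al.~\cite{CPST} that closure under substitution preserves polynomial $\chi$-boundedness.

We prove the following statement using nothing beyond the definition of twin-width.

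\begin{theorem}\label{thm:main}
Let $t\in\N$ and let $G$ be a graph of twin-width at most $t$ and clique number $\omega$. Then
$$\chi(G)\leq \omega^{4(t+2)\ln(t+2)}.$$
\end{theorem}

Theorem~\ref{thm:quasi} is an immediate consequence. Note that the degree of our polynomial is $\mathcal{O}(t\log t)$, while the induction in~\cite{BT} multiplies the degree at each level and so yields a degree at least exponential in $t$. Some dependence on $t$ is necessary, see~\cite{BonamyP20,CPST}.

Let us outline the argument and its relation to earlier work. We split the vertex set into $(t+2)^2$ sets, in each of which the clique number is smaller by a constant factor, and then recurse. The splitting combines two colorings with $t+2$ colors each.
\begin{itemize}
\item For any threshold $\theta$, the first coloring forces every monochromatic clique to lie, up to $\omega-\theta$ vertices, in a single part of clique number at most $\theta$. It is obtained by \emph{freezing} the maximal parts of small clique number and coloring them greedily. This technique comes from~\cite{tww3,GPT}, and our use of it is closest to that of Bonamy and Geniet~\cite{BonamyG}. The idea of taking a threshold well below $\omega$, and of using a clique of size about $\theta$ to bound everything complete towards it, is taken from the \emph{blobs} of~\cite{PS}.
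\item The second coloring selects the threshold. Define the \emph{weight} of an edge as the clique number of the smallest part containing both its endpoints. We show that the edges can be charged to their endpoints so that each vertex is charged with at most $t+1$ different weights above $\omega/2$. So among $t+2$ disjoint intervals $(\theta-k,\theta]$ above $\omega/2$, every vertex can pick one that avoids its weights.
\end{itemize}
If all vertices of a clique pick $(\theta-k,\theta]$, then a part of clique number at most $\theta$ contains at most $\theta-k$ of them. With the first coloring, this bounds the size of the clique by $(\theta-k)+(\omega-\theta)=\omega-k$. The second coloring is, to our knowledge, new. It takes the place of the induction on almost mixed minors in~\cite{BT,PS}.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are finite, simple and non-empty. We write $\log$ and $\ln$ for the binary and the natural logarithm, and $[s]$ for $\{1,\ldots,s\}$. For a set $X$ of vertices of a graph $G$, we abbreviate $\omega(G[X])$ to $\omega(X)$. Colorings are not assumed to be proper.

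\paragraph*{Pure pairs.}
Two disjoint vertex sets form a \emph{complete} pair if all possible edges between them are present, and an \emph{anti-complete} pair if none is. In both cases the pair is called \emph{pure}. All other pairs of disjoint sets are \emph{impure}.

\paragraph*{Twin-width.}
Let $G$ have $n$ vertices. A \emph{contraction sequence} for $G$ consists of partitions $\Pc_1,\ldots,\Pc_n$ of $V(G)$, where $\Pc_1$ is the partition into singletons and each $\Pc_{i+1}$ arises from $\Pc_i$ by merging two parts; thus $\Pc_n=\{V(G)\}$. The sequence has \emph{width at most $t$} if, for every $i$, each part of $\Pc_i$ forms an impure pair with at most $t$ other parts of $\Pc_i$. The graph has \emph{twin-width at most $t$} if it has such a sequence.

This property is inherited by induced subgraphs. Indeed, it suffices to restrict all partitions to the chosen vertex set and to discard empty parts and repeated partitions, as pure pairs remain pure under restriction.

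\paragraph*{Parts and weights.}
Once a contraction sequence is fixed, a \emph{part} means a member of any of the partitions $\Pc_i$. Any two parts are nested or disjoint. Hence every non-empty set $S\subseteq V(G)$ is contained in a unique smallest part, which we denote by $\hull{S}$. The \emph{weight} of an edge $uv$ is
$$w(uv)\coloneqq\omega\big(\hull{\{u,v\}}\big).$$

\section{Reducing the clique number}\label{sec:reduction}

This section is devoted to the following lemma, which is the induction step for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
Let $G$ be a graph of twin-width at most $t$ and clique number $\omega\geq 2$. Then $V(G)$ can be colored with $(t+2)^2$ colors so that every monochromatic clique has size at most $\left(1-\frac{1}{2(t+2)}\right)\omega$.
\end{lemma}

Throughout the section we fix such a graph $G$ and a contraction sequence $\Pc_1,\ldots,\Pc_n$ for $G$ of width at most $t$.

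\subsection{Forming blobs}

We start with the coloring that confines most of a clique to one part.

\begin{lemma}\label{lem:blobs}
For every real $\theta$ with $1\leq\theta\leq\omega$ there is a coloring $\phi_\theta\colon V(G)\to[t+2]$ such that for every non-empty clique $K$ monochromatic under $\phi_\theta$, some part $A$ satisfies
$$\omega(A)\leq\theta\qquad\textrm{and}\qquad |K\setminus A|\leq\omega-\theta.$$
\end{lemma}
\begin{proof}
If $\theta=\omega$, then any coloring works with $A=V(G)$. So assume $\theta<\omega$.

A \emph{blob} is an inclusion-wise maximal part of clique number at most $\theta$. As $1\leq\theta<\omega$, the blobs partition $V(G)$ and none of them equals $V(G)$. So every blob $A$ is merged with another part at some step, say when passing from $\Pc_{\tau(A)-1}$ to $\Pc_{\tau(A)}$. Let $A^+\in\Pc_{\tau(A)}$ be the resulting part. The maximality of $A$ gives $\omega(A^+)>\theta$. Note that a blob $B$ with $\tau(B)>\tau(A)$ is a union of parts of $\Pc_{\tau(A)}$, and that $A^+$ is not among these parts, because $B$ is disjoint from $A$.

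Say that a blob $B\neq A$ \emph{constrains} $A$ if
\begin{itemize}[nosep]
\item $\tau(B)=\tau(A)$; or
\item $\tau(B)>\tau(A)$ and $B$ contains a part of $\Pc_{\tau(A)}$ that forms an impure pair with $A^+$.
\end{itemize}
At most one blob satisfies the first condition. Since blobs are disjoint, at most $t$ satisfy the second. So by processing the blobs greedily in non-increasing order of $\tau$, we can color them with $t+2$ colors so that no blob shares its color with a blob constraining it. (Ties cause no difficulty, as the first condition is symmetric.) Let $\phi_\theta(v)$ be the color of the blob containing $v$.

Let $K$ be a non-empty monochromatic clique, and among the blobs intersecting $K$ choose $A$ with the smallest $\tau(A)$. Consider any $v\in K\setminus A$. The blob $B$ containing $v$ does not constrain $A$. Therefore $\tau(B)>\tau(A)$, and the part of $\Pc_{\tau(A)}$ containing $v$ lies in $B$ and forms a pure pair with $A^+$. This pair is complete, because $v$ has a neighbor in $K\cap A$. We conclude that $K\setminus A$ is disjoint from $A^+$ and forms a complete pair with it, so $|K\setminus A|\leq\omega-\omega(A^+)<\omega-\theta$.
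\end{proof}

\subsection{Avoiding an interval of weights}

The second coloring rests on the fact that two disjoint sets of clique number larger than $\omega/2$ cannot form a complete pair.

\begin{lemma}\label{lem:gap}
Let $I_1,\ldots,I_{t+2}$ be pairwise disjoint subintervals of $(\omega/2,\omega]$. Then there is a coloring $\lambda\colon V(G)\to[t+2]$ such that $w(uv)\notin I_j$ for every edge $uv$ with $\lambda(u)=\lambda(v)=j$.
\end{lemma}
\begin{proof}
Call a part $X$ \emph{heavy} if $\omega(X)>\omega/2$. For a vertex $v$, let $\sigma(v)$ be the least $i$ such that $v$ lies in a heavy part of $\Pc_i$; it exists because $V(G)$ is heavy. Put
$$W(v)\coloneqq\{\,w(uv)\ \colon\ uv\in E(G),\ \ \sigma(u)\leq\sigma(v),\ \ w(uv)>\omega/2\,\}.$$

We claim that $|W(v)|\leq t+1$. Take an edge $uv$ as in the definition of $W(v)$, and let $U$ and $H$ be the parts of $\Pc_{\sigma(v)}$ containing $u$ and $v$, respectively. Both are heavy, since $\sigma(u)\leq\sigma(v)$. If $U\neq H$, then the pair $U,H$ is impure: it is not complete because $\omega(U)+\omega(H)>\omega$, and it is not anti-complete because of the edge $uv$. Thus, for fixed $v$ there are at most $t+1$ possibilities for $U$. Further, $\hull{\{u,v\}}$ is a heavy part containing $v$, so it belongs to some $\Pc_i$ with $i\geq\sigma(v)$. It therefore contains both $U$ and $H$, which means that it equals $\hull{U\cup H}$. So $U$ determines $w(uv)$, and the claim follows.

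By the claim, for each vertex $v$ we can choose $\lambda(v)\in[t+2]$ so that $I_{\lambda(v)}$ is disjoint from $W(v)$. Suppose that an edge $uv$ has $\lambda(u)=\lambda(v)=j$ and $w(uv)\in I_j$. By symmetry we may assume $\sigma(u)\leq\sigma(v)$. Then $w(uv)\in W(v)\cap I_{\lambda(v)}$, a contradiction.
\end{proof}

\subsection{Combining the colorings}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let
$$k\coloneqq\frac{\omega}{2(t+2)}\qquad\textrm{and}\qquad\theta_j\coloneqq\frac{\omega}{2}+jk\quad\textrm{for }j\in\{0,1,\ldots,t+2\}.$$
These numbers need not be integers, and we have $1\leq\theta_0<\theta_1<\dots<\theta_{t+2}=\omega$. Let $\lambda$ be the coloring given by Lemma~\ref{lem:gap} for the intervals $I_j\coloneqq(\theta_{j-1},\theta_j]$, $j\in[t+2]$. Color every vertex $v$ with the pair
$$\big(j,\ \phi_{\theta_j}(v)\big),\qquad\textrm{where }j=\lambda(v)$$
and $\phi_{\theta_j}$ is given by Lemma~\ref{lem:blobs}. This uses at most $(t+2)^2$ colors.

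Let $K$ be a non-empty monochromatic clique, and let $j$ be the value of $\lambda$ on $K$. As $K$ is monochromatic under $\phi_{\theta_j}$, there is a part $A$ with $\omega(A)\leq\theta_j$ and $|K\setminus A|\leq\omega-\theta_j$. We claim that the clique $S\coloneqq K\cap A$ has size at most $\theta_{j-1}$.

This is clear if $|S|\leq 1$. Otherwise $\hull{S}$ was created by merging two parts, and by its minimality both of them intersect $S$. Pick $u\in S$ in one and $v\in S$ in the other. Then $uv$ is an edge and $\hull{\{u,v\}}=\hull{S}\subseteq A$, so
$$|S|\leq w(uv)\leq\omega(A)\leq\theta_j.$$
But $\lambda(u)=\lambda(v)=j$, so $w(uv)\notin(\theta_{j-1},\theta_j]$. Hence $|S|\leq w(uv)\leq\theta_{j-1}$, as claimed. Altogether,
\[
|K|=|S|+|K\setminus A|\leq\theta_{j-1}+\omega-\theta_j=\omega-k.\qedhere
\]
\end{proof}

\section{Wrapping up the proof}

It remains to iterate Lemma~\ref{lem:main}.

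\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\coloneqq t+2$ and $c\coloneqq 4s\ln s$. We prove $\chi(G)\leq\omega^c$ by induction on $\omega$. If $\omega=1$, then $G$ has no edges and $\chi(G)=1$. If $\omega\geq 2$, then Lemma~\ref{lem:main} partitions $V(G)$ into at most $s^2$ non-empty sets, each inducing a graph of twin-width at most $t$ and clique number at most $(1-\frac{1}{2s})\omega<\omega$. We apply the induction hypothesis to each of these graphs, using disjoint palettes, and get
\[
\chi(G)\leq s^2\left(1-\frac{1}{2s}\right)^{c}\omega^c\leq s^2\cdot e^{-c/(2s)}\cdot\omega^c=\omega^c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Set $\gamma_t\coloneqq\lceil 4(t+2)\ln(t+2)\rceil$. As $\omega$ is a positive integer, $\log\omega$ is either $0$ or at least $1$, so $\log\omega\leq\log^{4t+3}\omega$. Now Theorem~\ref{thm:main} gives $\chi(G)\leq 2^{\gamma_t\cdot\log\omega}\leq 2^{\gamma_t\cdot\log^{4t+3}\omega}$.
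\end{proof}

\end{document}
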